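\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\iso}{\cong}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{BigThm}{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\renewcommand{\labelenumi}{(\alph{enumi})}
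\renewcommand{\theBigThm}{\Alph{BigThm}}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted Gross-Zagier theorems with arbitrary ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under several restrictions on ramification, Howard constructed a CM point on a modular curve which detects the central derivative of the $L$-function of a newform of level $N$ twisted by a Hecke character. We remove the restrictions. Whenever the local root numbers allow such a point on $X_1(N)$, we determine its least possible conductor, and we compute the mean height of the CM points of every conductor. We give a range in which one point serves for all newforms of level $N$, and show that this can fail on the boundary of the range. We also compute the height of the twisted projection of every CM point on $X(M)$. The height formulas hold for Shimura curves over totally real fields.
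\end{abstract}

\maketitle

\section{Introduction}

Fix a normalized newform $f=\sum b_nq^n$ of weight two, level $N$ and character $\chi_0^{-1}$, an imaginary quadratic field $E$, and a finite order character $\chi$ of $E^\times\backslash\A_E^\times$ which extends $\chi_0$. Write $\Pi$ and $\Pi_\chi$ for the automorphic representations of $\GL_2(\A)$ defined by $f$ and $\chi$, and $L(s,\chi,f)$ for the finite part of $L(s-1/2,\Pi\times\Pi_\chi)$. A point $Q$ of a modular curve is a \emph{CM point of conductor $C$} if its elliptic curve has endomorphism ring $\Z+C\co_E$. To such a point we attach the divisor with complex coefficients
$$
Q_\chi=\int_{\Gal(E^{\mathrm{ab}}/E)}\overline{\chi(\sigma)}\cdot Q^\sigma\ d\sigma ,
$$
the measure having total mass one. After correction by a multiple of the Hodge class on each component, $Q_\chi$ defines a point of the Jacobian tensored with $\C$. Let $Q_{\chi,f}$ be its $\Pi$-isotypic component. The Artin symbol and the Hecke action are normalized as in \cite{howard}.

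Extending theorems of Gross-Zagier \cite{GZ} and Zhang \cite{zhang}, Howard \cite[Theorem A]{howard} found a CM point $Q$, on a quotient of $X_1(N)$, for which
\begin{equation}\label{equivalence}
L'(1,\chi,f)=0\iff Q_{\chi,f}=0 .
\end{equation}
He assumes that $N$ and the conductor of $\chi$ are prime to the discriminant of $E$. At a prime $p\mid N$ where $\chi$ ramifies he requires that $\chi_p$ factor through the norm and that $\ord_p(N)=\ord_p(\mathrm{cond}(\chi_0))$. The other primes dividing $N$ must split in $E$. We assume only that
\begin{equation}\label{sign}
\Hom_{E_p^\times}(\Pi_p,\chi_p^{-1})\neq 0\quad\text{for every prime }p.
\end{equation}
By the theorem of Tunnell and Saito this is a condition on local root numbers, and it implies $L(1,\chi,f)=0$. It cannot be weakened: the points $Q_{\chi,f}$ define equivariant linear forms on the finite part of $\Pi$, so if (\ref{sign}) fails they all vanish.

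We need some local invariants. Let $a(\chi_p)$ be the exponent of the conductor of $\chi_p$, or the larger of the two exponents if $p$ splits, and put
\begin{equation}\label{k chi}
k(\chi_p)=\begin{cases}(a(\chi_p)+1)/2&\text{if $p$ ramifies in $E$}\\ a(\chi_p)&\text{otherwise.}\end{cases}
\end{equation}
Let $n_p=\ord_p(N)$. Choose a character $\mu$ of $\Q_p^\times$ for which the conductor exponent $n_p^\circ$ of $\Pi_p\otimes\mu^{-1}$ is as small as possible, and set
$$
k_p=\max\big\{n_p^\circ/2,\ k(\chi_p\cdot(\mu\circ\Nm))\big\}.
$$
This does not depend on the choice of $\mu$. Finally, let $C_0=\prod_p p^{r_p}$, where
$$
r_p=\begin{cases}\max\{0,k_p-n_p\}&\text{if $p$ splits in $E$}\\ \lfloor\,|k_p-n_p|\,\rfloor&\text{otherwise.}\end{cases}
$$
The next result is the case of Theorem \ref{main} in which the base field is $\Q$ and the quaternion algebra is split.

\begin{BigThm}\label{A}
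Assume (\ref{sign}).
\begin{enumerate}
\item The elliptic curve $\C/(\Z+C_0\co_E)$ has a point of order $N$ such that the resulting $Q\in X_1(N)$ satisfies (\ref{equivalence}).
\item If the conductor of a CM point $Q\in X_1(N)$ is not divisible by $C_0$, then $Q_{\chi,f}=0$.
\end{enumerate}
\end{BigThm}

\begin{Rem}
Theorem \ref{A} comes from an exact formula. For \emph{every} $C$ we compute the mean of the heights of the $Q_{\chi,f}$, as $Q$ runs over the $\Gamma_1(N)$-structures on $\C/(\Z+C\co_E)$, as an explicit multiple of $L'(1,\chi,f)$. No prime is excluded, and $\Pi_2$ may be an exceptional supercuspidal representation. Under Howard's hypotheses, and in his notation, $C_0=C/S$.
\end{Rem}

Howard's point depends on $N$ and $\chi$ but not on $f$. This feature survives in a larger range, but not in general.

\begin{BigThm}\label{B}
\begin{enumerate}
\item Suppose that $n_p<2k(\chi_p)$ for every $p\mid N$ which does not split in $E$. There is an explicit CM point $Q\in X_1(N)$, depending only on $N$ and $\chi$, such that (\ref{sign}) and (\ref{equivalence}) hold for every newform of weight two, level $N$ and character $\chi_0^{-1}$.
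\item For $N=99$ and $E=\Q(\sqrt{-7})$, where $3$ is inert and $11$ splits, there are a character $\chi$ with $n_3=2k(\chi_3)$ and newforms $f_1,f_2$ satisfying (\ref{sign}) with the following property. Both $L'(1,\chi,f_i)$ are nonzero, but every CM point $Q\in X_1(99)$ has $Q_{\chi,f_1}=0$ or $Q_{\chi,f_2}=0$.
\end{enumerate}
\end{BigThm}

On the curve $X(M)$ of full level $M$, taken with all of its geometric components, no averaging is needed and the answer depends only on the conductor of the point.

\begin{BigThm}\label{C}
Assume (\ref{sign}), and suppose that $\Pi$ has a nonzero vector fixed by the principal congruence subgroup of level $M$. Let $Q\in X(M)$ be any CM point whose conductor $C$ divides a power of $M$. Consider the following conditions.
\begin{enumerate}
\item $\ord_p(CM)\ge\lfloor k(\chi_p)\rfloor$ for every $p$.
\item $\ord_p(C/M)\le\lfloor k_p\rfloor-n_p^\circ$ whenever $\Pi_p$ is supercuspidal, and whenever $p$ splits, $\Pi_p\iso\St\otimes\mu$ and $\chi_p=\mu^{-1}\circ\Nm$ for some $\mu$.
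\end{enumerate}
If both hold then $Q$ satisfies (\ref{equivalence}). Otherwise $Q_{\chi,f}=0$.
\end{BigThm}

\begin{Rem}
The height formula behind Theorem \ref{C} holds for every $C$; a prime dividing $C$ but not $M$ contributes a polynomial in $b_p$. We also obtain the height of $Q_{\chi,f}$ for each individual CM point $(A,P)\in X_1(N)$, with one exception. We have no closed formula if, for some $p\mid N$ with $b_p=0$, the conductors of $A$ and $A/\langle P\rangle$ have the same $p$-part. Proposition \ref{supersingular} shows that the answer then depends on more than conductors: it can involve the trace of Frobenius of an elliptic curve over $\F_p$ determined by $P$.
\end{Rem}

Yuan, Zhang and Zhang \cite{YZZ} proved the Gross-Zagier formula for arbitrary ramification, up to local toric integrals which may vanish. Their theorem is our global input. It implies that some CM point satisfies (\ref{equivalence}), without saying which. Cai, Shu and Tian \cite{CST} made it explicit for one test vector, generalizing that of Gross-Prasad \cite{GP}. At a nonsplit prime with $n_p>\lfloor k(\chi_p)\rfloor$ their vector is an eigenvector for $E_p^\times$, and in general it does not come from $X_1(N)$. For extensions to higher weight, which we do not consider, see \cite{qiu,liu}.

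File, Martin and Pitale \cite{FMP} asked for a test vector fixed by a compact subgroup which depends only on ramification data. They found a translate of the newvector with this property when $p$ splits or $n_p\le\lfloor k(\chi_p)\rfloor$, and in wider ranges for some families of representations. Hu, Shu and Yin \cite{HSY} observe that for odd $p$ and self-dual $\Pi_p$ this method reaches the range of Theorem \ref{B}(a). What we add there is a uniform proof and formula, valid for every central character and for $p=2$. Theorem \ref{B}(b) shows that translates of the newvector cannot solve the problem in general. Outside this range, Vatsal \cite{vatsal}, Hu \cite{hu} and Hu-Nelson \cite{HN} construct test vectors which need not be translates of the newvector, and periods of particular supercuspidal newvectors are studied in \cite{vatsal,HSY,BHKO}. To our knowledge the least conductor, and formulas valid for all conductors, were not known.

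Our method is to sum the local integral over an orthonormal basis of the vectors fixed by a principal congruence subgroup. This sum is unchanged by twisting, and for a representation of minimal conductor it can be read off from the Bruhat-Tits tree. A theorem of Casselman \cite{casselman2} converts it into a mean over newvectors. The idea of applying that theorem to test vectors is Vatsal's \cite{vatsal}. The use of Mackey theory for toric periods of supercuspidal representations is taken from \cite{FMP}, and matrix coefficients of newvectors are computed in the Kirillov model in \cite{CST,hu}. The new calculations are in \S\ref{calculations} and \S\ref{individual}.

\subsection{Notation and conventions}\label{notations}

Until \S\ref{derivatives}, $F$ is a finite extension of $\Q_p$ with integer ring $\co$, uniformizer $\varpi$ and residue field $\F_q$, and $E$ is a quadratic \'etale $F$-algebra. Put $\eta=1,-1,0$ according as $E$ is split, inert or ramified. Write $\co_E=\co[\theta]$; in the ramified case we take $\theta$ to generate the maximal ideal $\mathfrak p_E$. Set
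$$
G=\GL_F(E),\qquad T=E^\times\subset G,\qquad \co_r=\co+\varpi^r\co_E ,
$$
and $T(r)=\co_E^\times\cap(1+\varpi^r\co_E)$. The Haar measure on $T/F^\times$ is chosen so that the image of $\co_r^\times$ has volume $\sigma_r$, where
$$
\sigma_0=1-\eta q^{-1},\qquad \sigma_r=q^{-r}\quad(r\ge1).
$$

Let $\pi$ be an irreducible tempered representation of $G$, with conductor exponent $n$, central character $\omega$ and invariant inner product $\langle\cdot,\cdot\rangle$. Let $\chi$ be a unitary character of $T$ extending $\omega^{-1}$. The conductor exponent of a character $\mu$ of $F^\times$ or $\co^\times$ is $c(\mu)$. Define $a=a(\chi)$ and $k(\chi)$ as in (\ref{k chi}). Then $c=c(\chi)=\lfloor k(\chi)\rfloor$ is the least integer $c\ge 0$ such that $\chi$ is trivial on $T(c)$, and $c(\omega)\le c$. If $E$ is ramified then
\begin{equation}\label{even}
c>c(\omega)\implies a=2c,
\end{equation}
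because $T(c-1)$ is generated by $1+\mathfrak p_E^{2c-1}$ and its intersection with $F^\times$. If $E$ is split we write $\chi=(\chi_1,\chi_2)$.

\section{Toric periods and the Bruhat-Tits tree}\label{tree}

\subsection{Preliminaries}

The vertices of the tree of $G$ are the homothety classes $[L]$ of lattices in $E$. Edges have length one, and $d(\cdot,\cdot)$ is the distance. We recall the standard description of the action of $T$. Every vertex $x$ is a $T$-translate of a unique $[\co_r]$. We call $r=r(x)$ the \emph{conductor} of $x$; the stabilizer of $x$ in $T$ is $F^\times\co_r^\times$. If $r\ge1$ then $x$ has one neighbor of conductor $r-1$ and $q$ of conductor $r+1$. If $r=0$ it has $1+\eta$ neighbors of conductor $0$ and $q-\eta$ of conductor $1$. In both cases $\co_r^\times$ permutes the neighbors of conductor $r+1$ transitively.

Accordingly a directed edge is \emph{ascending}, \emph{descending} or \emph{level}. Paths are not allowed to backtrack, so a path first descends, then stays level, and then ascends; any of these stages may be empty. The \emph{center} is the vertex of conductor $0$ if $E$ is inert, the midpoint of the unique level edge if $E$ is ramified, and the line of level edges if $E$ is split. Let $\rho$ be the distance to the center, so that $r(x)=\lfloor\rho(x)\rfloor$ for every vertex.

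For $x=[L]$ put $K_x=K_x(0)=\GL(L)$ and $K_x(m)=1+\varpi^m\End(L)$ for $m\ge1$. The group $K_x(m)$ fixes each vertex $y$ with $d(x,y)=m$, and permutes transitively the edges from $y$ which point away from $x$. Also $K_x(m+d(x,y))\subset K_y(m)$ for all $y$. Let $\pi_x(m)$ be the space of $K_x(m)$-fixed vectors in $\pi$.

A basis $\mathbf e_1,\mathbf e_2$ of $E$ is \emph{adapted} to a path $\gamma=(x_0,\dots,x_j)$ if $x_i=[L_i]$ with $L_i=\co\mathbf e_1+\varpi^i\co\mathbf e_2$. In such a basis
$$
R_\gamma=\bigcap_i\End(L_i)=\begin{pmatrix}\co&\co\\ \varpi^j\co&\co\end{pmatrix},
$$
and $g\in R_\gamma$ acts on $L_0/L_j$ by its lower right entry $g_{22}$. Let $K_1(\gamma)\subset R_\gamma^\times$ be the kernel of this action. If $j\ge\max\{1,c(\omega)\}$ then $\omega_\gamma(g)=\omega(g_{22})$ is a character of $R_\gamma^\times$. We have $T\cap R_\gamma^\times=\co_{r(\gamma)}^\times$, where $r(\gamma)$ is the largest conductor of a vertex of $\gamma$. Set $[\gamma]=1$ if $\chi\omega_\gamma$ is trivial on this group, and $[\gamma]=0$ if not.

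\begin{Lem}\label{admissible}
Let $\gamma$ be a path of length at least $\max\{1,c(\omega)\}$, and put $r=r(\gamma)$.
\begin{enumerate}
\item If $\gamma$ has a vertex of conductor at most $r-c(\omega)$, then $[\gamma]=1$ if and only if $c\le r$.
\item If $E$ is ramified and $\gamma$ contains the level edge, then $\omega_\gamma$ is trivial on $\co_r^\times\cap(1+\mathfrak p_E^{2i-1})$ for $i\ge\max\{1,c(\omega)\}$.
\item If $E$ is split and the first or last edge of $\gamma$ is level, then $\chi\omega_\gamma$ sends $(t_1,t_2)$ to $\chi_1(t_1/t_2)$ or to $\chi_2(t_2/t_1)$, according to the direction in which $\gamma$ runs along the center.
\end{enumerate}
\end{Lem}

\begin{proof}
In an adapted basis the elements of each $\End(L_i)$ have integral diagonal entries. In (a) we have $\varpi^r\co_E\subset\varpi^{c(\omega)}\End(L_i)$ for some $i$, so $\omega_\gamma$ is trivial on $T(r)$. The claim follows since $\co_r^\times=\co^\times T(r)$ and $\chi\omega_\gamma$ is trivial on $\co^\times$. In (b) the ideal $\mathfrak p_E$ lies in the radical of the order attached to the level edge, so its elements have diagonal entries in $\varpi\co$; and $\mathfrak p_E^{2i-1}=\varpi^{i-1}\mathfrak p_E$. In (c), prolong $\gamma$ along the center. This gives an adapted basis containing an eigenvector of $E$. The matrices of $E$ are then triangular, with lower right entry $t_2$ or $t_1$ according to the direction.
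\end{proof}

\subsection{The local period}\label{period}

For $v\in\pi$ the integral
$$
\beta(v)=\int_{T/F^\times}\langle tv,v\rangle\chi(t)\ dt
$$
converges absolutely. By \cite{waldspurger,tunnell2,saito} the space $\Hom_T(\pi,\chi^{-1})$ has dimension at most one, and is spanned by a form $\ell$ with $\beta(v)=|\ell(v)|^2$. We call $(\pi,\chi)$ \emph{distinguished} if $\ell\ne0$. This is always so if $E$ is split or $\pi$ is a principal series.

For a finite dimensional $W\subset\pi$ let $J(W)$ be the sum of $\beta$ over an orthonormal basis of $W$. It is the square of the norm of $\ell|_W$. For a vertex $x$ of conductor $r$ put
$$
J_m(r)=J(\pi_x(m)),\qquad \Delta_m(r)=J_m(r)-J_{m-1}(r),
$$
with $J_{-1}=0$. For a path $\gamma$ of length $n$ let $v_\gamma$ be a unit vector on the line fixed by $K_1(\gamma)$ \cite{casselman1}. These vectors are the translates of the newvector. Define
$$
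d_\pi=\begin{cases}1&\text{if }n=0\\ q^{n-1}(q+1)&\text{if }n=c(\omega)\ge1\\ q&\text{if }n=1\text{ and }c(\omega)=0\\ q^{n-2}(q^2-1)&\text{otherwise.}\end{cases}
$$

A \emph{twist} of $(\pi,\chi)$ is a pair $(\pi\otimes\mu^{-1},\chi\cdot(\mu\circ\Nm))$ with $\mu$ unitary. It has the same underlying space and the same $\beta$, and it has the same $\pi_x(m)$ when $c(\mu)\le m$. Twisting by $\mu=\omega$ preserves $n$, and turns $v_\gamma$ into the vector attached to the reversed path.

\begin{Lem}\label{mean}
Let $x$ have conductor $r$. The mean of $\beta(v_\gamma)$ over the paths of length $n$ starting at $x$ is $\Delta_n(r)/d_\pi$. The same is true for the paths ending at $x$.
\end{Lem}

\begin{proof}
We may assume $n\ge1$. By \cite[Theorem 1]{casselman2} the orthogonal complement $U$ of $\pi_x(n-1)$ in $\pi_x(n)$ is an irreducible representation of $K_x$ of dimension $d_\pi$, and it contains the newvector. As $K_x$ permutes the paths transitively, Schur orthogonality shows that the mean is $J(U)/d_\pi$. To pass between the two assertions, twist by $\omega$. This does not change $\pi_x(n)$. Nor does it change $\pi_x(n-1)$: either $c(\omega)\le n-1$, or that space is zero before and after twisting.
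\end{proof}

\subsection{Minimal twists}\label{twists}

Call $\pi$ \emph{minimal} if no twist has smaller conductor. If $\pi$ is minimal and supercuspidal then $\pi\otimes\nu$ has conductor exponent $\max\{n,2c(\nu)\}$ for every $\nu$ \cite[Proposition 3.4]{tunnell1}; in particular $2c(\omega)\le n$. By the classification of representations, every $(\pi,\chi)$ has a twist $(\pi^\circ,\chi^\circ)$, by a character $\mu$ with $2c(\mu)\le n$, such that $\pi^\circ$ is minimal and of one of the following types.
\begin{itemize}
\item[(I)] A supercuspidal representation.
\item[(II)] A principal series $\pi(\nu_1,\nu_2)$ with $\nu_1$ unramified and $\nu_2$ ramified.
\item[(III)] An unramified representation with trivial central character, or the Steinberg representation $\St$.
\end{itemize}
If $n\ge1$ then $c(\mu)\le n-1$, so in all cases the twist does not change $\Delta_n$. Moreover $c(\mu)\le m$ whenever $\pi_x(m)\neq0$, so the twist does not change $J_m$ for such $m$. This last inequality follows from the Jacquet module in types II and III. In type I it follows from (\ref{kirillov}) below, which shows that a vector of $\pi^\circ$ fixed by the unipotent elements of $K_x(m)$ is fixed by $K_x(m)$.

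Let $n^\circ$ be the conductor exponent of $\pi^\circ$ and put
$$
k=\max\{n^\circ/2,\ k(\chi^\circ)\}.
$$
Two minimal twists differ by a character $\nu$ with $c(\nu)\le n^\circ/2$ in type I, with $c(\nu)\le n^\circ\le k(\chi^\circ)$ in type II, and with $c(\nu)=0$ in type III. As $k(\nu\circ\Nm)\le c(\nu)$ for ramified $\nu$, the number $k$ is independent of the choice.

\section{Local calculations at principal level}\label{calculations}

In \S\ref{sc}, \S\ref{ps} and \S\ref{iw} we compute $J_m(r)$ for all $m$ and $r$ when $\pi$ is of type I, II and III, respectively. The letter $x$ denotes a vertex of conductor $r$.

\subsection{Supercuspidal representations}\label{sc}

Write $n=2b+\epsilon$ with $\epsilon\in\{0,1\}$, so that $b\ge1$. Let $Z$ be the set of vertices if $\epsilon=0$, and the set of midpoints of edges if $\epsilon=1$. For $z\in Z$ consider the one or two vertices $[L]$ within distance $1/2$ of $z$. Let $h(z)$ be the largest of their conductors, and $\mathfrak A_z$ the intersection of their orders $\End(L)$. Let $\pi_z$ be the subspace fixed by $1+\varpi^b\mathfrak A_z$. The following lemma is a form of the theory of compact induction; compare \cite{hansen}.

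\begin{Lem}\label{decomposition}
There are orthogonal decompositions
$$
\pi=\bigoplus_{z\in Z}\pi_z,\qquad \pi_x(m)=\bigoplus_{d(x,z)\le m-n/2}\pi_z .
$$
In a basis for which $\mathfrak A_z=\mat{\co}{\co}{\varpi^\epsilon\co}{\co}$, no nonzero vector of $\pi_z$ is fixed by $\mat{1}{\varpi^{b-1}\co}{0}{1}$.
\end{Lem}

\begin{proof}
Fix such a basis, and use the Kirillov model for an additive character $\psi$ of conductor $\co$. It has an orthogonal basis $\xi_{j,\nu}$, indexed by $j\in\Z$ and the characters $\nu$ of $\co^\times$, where $\xi_{j,\nu}$ is supported on $\varpi^j\co^\times$ and transforms by $\nu$. By \cite[\S 37.3]{BH} and the conductor formula of \S\ref{twists}, the Weyl element sends $\xi_{j,\nu}$ to a multiple of $\xi_{j',\omega\nu^{-1}}$ with $j'=-j-\max\{n,2c(\nu)\}$. So the space fixed by both $\mat{1}{\varpi^i\co}{0}{1}$ and $\mat{1}{0}{\varpi^{i'}\co}{1}$ is spanned by the $\xi_{j,\nu}$ with
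\begin{equation}\label{kirillov}
-i\le j\le i'-\max\{n,2c(\nu)\}.
\end{equation}
For these vectors $2c(\nu)$ and $2c(\omega)$ are at most $i+i'$. They are therefore fixed by the diagonal matrices congruent to $1$ modulo $\varpi^{\lfloor(i+i')/2\rfloor}$.

Taking $(i,i')=(b,b+\epsilon)$ shows that $\pi_z$ is spanned by the $\xi_{-b,\nu}$ with $c(\nu)\le b$. This gives the last assertion. The other points of $Z$ on the line defined by the basis are translates of $z$ by powers of $\mat{\varpi}{0}{0}{1}$, which shift $j$. Any two points of $Z$ lie on such a line, so the $\pi_z$ are mutually orthogonal. Their sum is nonzero and $G$-stable, hence equal to $\pi$.

Given $x$ and $z$, we may choose the basis so that also $x=[\co\mathbf e_1+\varpi^{-u}\co\mathbf e_2]$ with $u=d(x,z)-\epsilon/2$. Now (\ref{kirillov}) with $(i,i')=(m+u,m-u)$ shows that $\pi_z\subset\pi_x(m)$ if $d(x,z)\le m-n/2$, and that $\pi_z$ is orthogonal to $\pi_x(m)$ otherwise.
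\end{proof}

\begin{Prop}\label{type I}
Suppose that $(\pi,\chi)$ is distinguished. The points $z\in Z$ with $h(z)=\max\{0,c-b\}$ form one $T$-orbit. For any of them $\rho(z)=k-n/2$ and
$$
J_m(r)=\Vol\{t\in T/F^\times\mid d(x,tz)\le m-n/2\}.
$$
\end{Prop}

\begin{proof}
Let $T_z$ be the stabilizer of $z$ in $T$. By Lemma \ref{decomposition}, $\Hom_T(\pi,\chi^{-1})$ is the product over $z\in T\backslash Z$ of the spaces $\Hom_{T_z}(\pi_z,\chi^{-1})$, and
$$
J(\pi_z)=\Vol(T_z/F^\times)\cdot\dim\Hom_{T_z}(\pi_z,\chi^{-1}).
$$
Thus exactly one orbit $Tz$ contributes, with dimension one, and the formula for $J_m(r)$ holds for this orbit. An orbit is determined by $h=h(z)$, so it remains to find $h$ and $\rho(z)$.

Since $\co_h\subset\mathfrak A_z$, the group $T(h+b)$ fixes $\pi_z$. Hence $c\le h+b$. Suppose that $h\ge1$, and translate $z$ so that its vertex of conductor $h$ is $[\co_h]$. In the basis $\varpi^h\theta,1$ the order $\mathfrak A_z$ has the shape in Lemma \ref{decomposition}, and
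\begin{equation}\label{nilpotent}
\varpi^h\theta=\begin{pmatrix}\varpi^h\mathrm{Tr}(\theta)&1\\-\varpi^{2h}\Nm(\theta)&0\end{pmatrix}\equiv\begin{pmatrix}0&1\\0&0\end{pmatrix}\pmod{\varpi\mathfrak A_z}.
\end{equation}
For $u\in\co$ the element $1+u\varpi^{h+b-1}\theta$ therefore acts on $\pi_z$ as $\mat{1}{u\varpi^{b-1}}{0}{1}$. By the last assertion of Lemma \ref{decomposition}, $\chi$ is nontrivial on one of these elements. So $c=h+b$ if $h\ge1$, and in all cases $h=\max\{0,c-b\}$.

If $h\ge1$ then $\rho(z)=c-n/2$ for $E$ split or inert, and $\rho(z)=c+1/2-n/2$ for $E$ ramified. Both equal $k-n/2$, by (\ref{even}). If $h=0$ and $z$ lies on the center, then $c\le b$ gives $k=n/2$. In the remaining case $E$ is ramified, $h=\epsilon=0$ and $\rho(z)=1/2$. Then (\ref{nilpotent}) still holds, and the same argument shows that $\chi$ is nontrivial on $1+\mathfrak p_E^{2b-1}$. Hence $a=2b$ and $k=b+1/2$.
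\end{proof}

\subsection{Ramified principal series}\label{ps}

Here $1\le n=c(\omega)\le c$. The \emph{shadow} of a directed edge is the set of ends of the tree reached by infinite paths beginning with that edge. Unitary induction realizes $\pi$ on sections of a line bundle over the space of ends, and sections with disjoint supports are orthogonal. There are two such realizations, one for each ordering of $\nu_1,\nu_2$. Let $P$ be the upper triangular subgroup in a basis adapted to $\gamma$. In the first realization $v_\gamma$ is the function supported on $PR_\gamma^\times$, so its support is the shadow of the last edge of $\gamma$. In the second it is supported on $P\mat0110R_\gamma^\times$, which corresponds to the shadow of the reverse of the first edge.

\begin{Lem}\label{ps newvector}
For every path of length $n$ we have $\beta(v_\gamma)=[\gamma]\sigma_{r(\gamma)}$, unless $E$ is split and all edges of $\gamma$ are level. In that case
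$$
\beta(v_\gamma)=[\gamma]\,\sigma_0(1-q^{-1})L(1/2,\pi\times\pi_\chi).
$$
\end{Lem}

\begin{proof}
The group $\co_{r(\gamma)}^\times$ acts on $v_\gamma$ through $\omega_\gamma$, so we may assume $[\gamma]=1$. If $r(\gamma)\ge1$, then the last edge of $\gamma$ or the reverse of the first ascends to conductor $r(\gamma)$. Its shadow is disjoint from its translate by any $t\notin F^\times\co_{r(\gamma)}^\times$. The same is true if $E$ is ramified and $\gamma$ is the level edge. Hence $\langle tv_\gamma,v_\gamma\rangle=0$ for such $t$, which gives the first formula.

In the remaining case we may take $T$ to be diagonal. The Kirillov function of $v_\gamma$ is a multiple of $\nu_1(y)|y|^{1/2}\mathbf 1_\co(y)$. Therefore
$$
\beta(v_\gamma)=\sigma_0\sum_{i\in\Z}q^{-|i|/2}\zeta^i=\sigma_0(1-q^{-1})\,|1-\zeta q^{-1/2}|^{-2}
$$
with $\zeta=\nu_1(\varpi)\chi\mat{\varpi}{0}{0}{1}$, and the last factor is $L(1/2,\pi\times\pi_\chi)$.
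\end{proof}

Give each undirected edge $e$ a weight $w(e)$ as follows.
\begin{enumerate}
\item If its vertices have conductors $j$ and $j+1$, then $w(e)=q^{-j-1}$ if $j\ge c-n$, and $w(e)=0$ otherwise.
\item If $e$ is level and $E$ is ramified, then $w(e)=1$ if $a=2n-1$, and $w(e)=0$ otherwise.
\item If $e$ is level and $E$ is split, put $c'=\min\{c(\chi_1),c(\chi_2)\}$ and
$$
w(e)=\frac{\sigma_0}{2}\cdot\begin{cases}\max\{0,n-c'\}&\text{if }c'\ge1\\ n-1+(1-q^{-1})L(1/2,\pi\times\pi_\chi)&\text{if }c'=0.\end{cases}
$$
\end{enumerate}
If $c>n$ then level edges have weight zero, since $a=2c$ in (b) and $c'=c$ in (c).

\begin{Prop}\label{type II}
If $m<n$ then $J_m(r)=0$. If $m\ge n$ then $J_m(r)=\sum_e w(e)$, summed over the edges which leave the ball of radius $m-n$ about $x$.
\end{Prop}

\begin{proof}
For $m<n$ the central character forces $\pi_x(m)=0$. Suppose $m\ge n$ and use the first realization. The orbits of $K_x(m)$ on ends are the shadows of the last edges of the paths of length $m$ from $x$. Each orbit supports exactly one line of invariant sections. This line is spanned by $v_\gamma$, where $\gamma$ consists of the last $n$ steps of the path. For a directed edge $e$ let $W_e$ be the span of the $q^{n-1}$ vectors $v_\gamma$ with $\gamma$ beginning with $e$. Then $\pi_x(m)$ is the orthogonal sum of the $W_e$ with $e$ leaving the ball.

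The $q^{n-1}$ vectors $v_\gamma$ with $\gamma$ \emph{ending} with $e$ are another orthonormal basis of $W_e$. Indeed, they are fixed by $K_y(n)$, where $y$ is the origin of $e$, and are supported in the shadow of $e$. So they lie in $W_e$, and the second realization shows that they are orthogonal.

Let $e$ join conductors $j$ and $j+1$. If $e$ ascends we use the first basis, and if it descends we use the second. In both cases the paths run monotonically between conductors $j$ and $j+n$. Lemmas \ref{admissible}(a) and \ref{ps newvector} give $J(W_e)=q^{n-1}\sigma_{j+n}$ if $c\le j+n$, and $J(W_e)=0$ otherwise. This is $w(e)$.

For level $e$ we use the first basis. If $E$ is ramified, each path has $r(\gamma)=n-1$, and $\co_{n-1}^\times=\co^\times(1+\mathfrak p_E^{2n-1})$. By Lemma \ref{admissible}(b), $[\gamma]=1$ exactly when $a=2n-1$. As $q^{n-1}\sigma_{n-1}=1$ we again get $J(W_e)=w(e)$.

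If $E$ is split and $1\le i<n$, there are $\sigma_0/\sigma_{n-i}$ paths which begin with $e$ and have exactly $i$ level edges. By Lemma \ref{admissible}(c) they have $[\gamma]=1$ exactly when $c(\chi_1)\le n-i$, for one direction of $e$, or $c(\chi_2)\le n-i$, for the other. The same criterion holds for the single path with $i=n$. One of the $c(\chi_j)$ equals $c\ge n$, so Lemma \ref{ps newvector} gives $J(W_e)+J(W_{\bar e})=2w(e)$, where $\bar e$ is the reverse of $e$. This suffices, because either no level edge leaves the ball or two do, in opposite directions.
\end{proof}

\subsection{Unramified and Steinberg representations}\label{iw}

Now $\omega=1$. We attach a unit vector $u_e$ to each directed edge, with $u_{ge}=gu_e$ for $g\in G$. If $\pi$ is unramified, choose equivariantly unit vectors $v_y\in\pi_y(0)$ and put $u_e=v_{y'}$, where $y'$ is the target of $e$. If $\pi=\St$, let $u_e$ be the newvector for $e$; then $u_{\bar e}=-u_e$. For each vertex $y$ we have
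\begin{equation}\label{hecke}
\sum_{e\text{ from }y}u_e=\lambda v_y .
\end{equation}
Here $\lambda$ is real with $|\lambda|\le2\sqrt q<q+1$, and for $\pi=\St$ we read both $\lambda$ and the right hand side as $0$. The group $K_y$ is doubly transitive on the edges from $y$. Taking norms in (\ref{hecke}) therefore gives $\langle u_e,u_{e'}\rangle=1-\kappa$ for distinct edges from $y$, where
$$
\kappa=\frac{(q+1)^2-\lambda^2}{q(q+1)}>0 .
$$
So for coefficients $\alpha_e$ indexed by the edges from $y$,
\begin{equation}\label{gram}
\sum\alpha_e=0\implies\Big\|\sum\alpha_eu_e\Big\|^2=\kappa\sum|\alpha_e|^2 .
\end{equation}
For a finite family of complex numbers, let $\Var$ be the sum of the squared distances of its members from their mean.

\begin{Prop}\label{type III}
We have $J_0(r)=|\ell(v_x)|^2$ if $\pi$ is unramified, and $J_0(r)=0$ if $\pi=\St$. For $m\ge1$
$$
\Delta_m(r)=\kappa^{-1}\sum_{d(x,y)=m-1}\Var\big(\ell(u_e)\big)_{e\in\mathcal E_y},
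$$
where $\mathcal E_y$ is the set of edges from $y$ which point away from $x$.
\end{Prop}

\begin{proof}
Let $W_y$ consist of the vectors $\sum_{e\in\mathcal E_y}\alpha_eu_e$ with $\sum\alpha_e=0$. Then $W_y\subset\pi_y(1)\subset\pi_x(m)$. If a compact group permutes $\mathcal E_y$ transitively, its fixed vectors are orthogonal to $W_y$. Applied to $K_x(m-1)$, this shows that $W_y$ is orthogonal to $\pi_x(m-1)$. Applied to $K_{y'}(d(y,y'))$, it shows that $W_y$ is orthogonal to $W_{y'}$ for $y'\ne y$. For $m\ge 1$ the dimension of $\pi_x(m)$ is $q^{m-1}(q+1)$, less one if $\pi=\St$. Counting dimensions gives $\pi_x(m)=\pi_x(m-1)\oplus\bigoplus_yW_y$, and (\ref{gram}) evaluates $J(W_y)$.
\end{proof}

The numbers $\ell(u_e)$ are given by the usual norm relations. For $j\ge1$ let $e(j)$ be the edge from $[\co_{j-1}]$ to $[\co_j]$ and put $\phi_j=\ell(u_{e(j)})$. If $\pi$ is unramified put $\phi_0=\ell(v_{[\co_0]})$. If $\pi=\St$ put $\phi_0=\ell(u_e)$ for a level edge $e$ from $[\co_0]$, or $\phi_0=0$ if there is none. By equivariance the $\phi_j$ determine $\ell$. Since $\ell$ kills every vector fixed by $\co_j^\times$ when $j<c$, we have $\phi_j=0$ for $j<c$. From (\ref{hecke}) we get, for $j\ge\max\{1,c\}$,
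\begin{equation}\label{recursion}
q\phi_{j+1}=\begin{cases}\lambda\phi_j-\phi_{j-1}&\text{if $\pi$ is unramified}\\ \phi_j&\text{if }\pi=\St.\end{cases}
\end{equation}
If $c=0$ we also get
\begin{equation}\label{first step}
(q-\eta)\phi_1=\lambda\phi_0-\sum_e\ell(u_e),
\end{equation}
summed over the level edges from $[\co_0]$. Each of these $\ell(u_e)$ has absolute value $|\phi_0|$. It remains to give the initial value. Put
\begin{equation}\label{standard}
J^\circ=\frac{\sigma_0^2\,L(1/2,\pi\times\pi_\chi)}{(1-q^{-2})\,L(1,\pi,\mathrm{ad})}.
\end{equation}

\begin{Lem}\label{initial}
If $c\ge1$ then $|\phi_c|^2=\kappa q^{-c}$. If $c=0$ and $(\pi,\chi)$ is distinguished, then one of the following holds.
\begin{enumerate}
\item $\pi$ is unramified and $|\phi_0|^2=J^\circ$.
\item $\pi=\St$, $E$ is ramified and $|\phi_0|^2=2$.
\item $\pi=\St$, $E$ is split and $|\phi_0|^2=\sigma_0(1-q^{-2})L(1/2,\pi\times\pi_\chi)$.
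\end{enumerate}
In particular $\phi_c\neq0$ in all these cases.
\end{Lem}

\begin{proof}
These values are known \cite[\S 3]{CST}, but are quickly recovered. Let $c\ge1$, $y=[\co_{c-1}]$ and $I=\sigma_{c-1}/\sigma_c$. Put $v=\sum\chi(t)u_{te(c)}$, summed over $t\in\co_{c-1}^\times/\co_c^\times$. Then $\ell(v)=I\phi_c$, and $\|v\|^2=\kappa I$ by (\ref{gram}). If $ty\ne y$ then all ascending edges from $y$ point away from $ty$. So $v$ is orthogonal to $tv\in\pi_{ty}(1)$, as in the last proof. Hence $\beta(v)=\sigma_{c-1}\kappa I$, and $|\phi_c|^2=\kappa\sigma_c$.

Let $c=0$. Case (a) is the unramified calculation of \cite{waldspurger}; see also \cite[\S 3]{CST}. If $\pi=\St$ then $\phi_0\ne0$, as otherwise (\ref{recursion}) and (\ref{first step}) give $\ell=0$. So there is a level edge $e$. If $E$ is ramified then $u_e$ is an eigenvector for $T$, and $\beta(u_e)=\Vol(T/F^\times)=2$. If $E$ is split and $t=(\varpi,1)$, then $\langle t^iu_e,u_e\rangle=q^{-|i|}$, and summing over $i$ gives (c).
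\end{proof}

\subsection{Nonvanishing}\label{nonvanishing}

We return to an arbitrary distinguished pair $(\pi,\chi)$, with $n^\circ$ and $k$ as in \S\ref{twists}.

\begin{Thm}\label{least}
The least $r\ge0$ with $\Delta_n(r)>0$ is $\lfloor|k-n|\rfloor$ if $E$ is a field, and $\max\{0,k-n\}$ if $E$ is split.
\end{Thm}

\begin{proof}
We replace $(\pi,\chi)$ by its minimal twist, but keep the integer $n\ge n^\circ$. Thus $a$ and $c$ now refer to $\chi^\circ$. Among the points at distance $R$ from a point $y$, the least value of $\rho$ is
\begin{equation}\label{walk}
|\rho(y)-R|\ \text{ if $E$ is a field},\qquad\max\{0,\rho(y)-R\}\ \text{ if $E$ is split}.
\end{equation}
It is attained by walking towards the center, and then through it or along it.

In type I, Proposition \ref{type I} says that $\Delta_n(r)>0$ exactly when some vertex of conductor $r$ lies at distance $n-n^\circ/2$ from $z$. As $\rho(z)=k-n^\circ/2$, the theorem follows from (\ref{walk}).

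Consider types II and III. If $n=0$ then $\Delta_0(r)=|\phi_r|^2$, and the least $r$ is $c=\lfloor k\rfloor$. Assume $n\ge1$ and put $s=\max\{1,n^\circ\}$. Suppose first that $n=s$, so that $\pi$ is of type II or is $\St$. In type II, $\Delta_n(r)$ is the total weight of the edges at $x$, and it first becomes positive at $r=c-n$. For $\St$ the values $\ell(u_e)$ on the edges from $x$ have sum zero, so $\Delta_1(r)>0$ exactly when one of them is nonzero. This first happens at $r=\max\{0,c-1\}$. Both answers agree with the theorem.

Now let $n>s$. By Propositions \ref{type II} and \ref{type III}, $\Delta_n(r)$ is the sum of $\delta(e)$ over the last edges $e$ of the paths of length $n-s$ from $x$, where
$$
\delta(e)=\sum_{e'}w(e')-w(e)\qquad\text{or}\qquad\delta(e)=\kappa^{-1}\Var\big(\ell(u_{e'})\big)_{e'}
$$
in types II and III, respectively. Here $e'$ runs over the $q$ edges which can follow $e$. Let $j$ be the conductor of the target of $e$.

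Suppose that $c\ge1$. Put $h=c-s\ge0$, and note that $k=k(\chi^\circ)$. Call the situation \emph{exceptional} if $E$ is ramified and $a$ is odd. By (\ref{even}) this happens only in type II with $h=0$. We claim the following.
\begin{enumerate}
\item $\delta(e)=0$ if $j<h$, or if $j>h$ and $e$ is ascending.
\item If $j=h$ and $e$ is not descending, then $\delta(e)=0$ in the exceptional case and $\delta(e)>0$ otherwise.
\item If $j=h=0$ and $e$ is descending, then $\delta(e)>0$ in the inert case and in the exceptional case.
\end{enumerate}
In type II all edges at a vertex of conductor $j<h$ have weight zero. For ascending $e$ we get $\delta(e)=q^{-j}$ if $j=h$, and $0$ if not. For level $e$ and $h=0$ we get $1-w(e)$ if $E$ is ramified, and $1-q^{-1}$ if $E$ is split. In (c) we get $1-q^{-1}$ and $2-2q^{-1}$, respectively. In type III, all $\ell(u_{e'})$ vanish if $j<h=c-1$. If $j\ge c$ and $e$ ascends they are all equal, since $\co_j^\times\subset\ker\chi$ permutes the $e'$ transitively. If $j=h$, the $q+1$ values on the edges from the target have sum zero, have absolute value $0$ or $|\phi_c|$, and are not all zero. So no $q$ of them are equal. This proves the claim.

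A path whose last edge descends is descending throughout, so by (a) it can contribute only if $r\ge h+n-s$. If $E$ is inert and $h=0$, or in the exceptional case, no other path contributes. Then (c) shows that the least $r$ is $n-s=n-k$. In all other cases the remaining paths contribute exactly when they end at conductor $h$, and they contribute positively. A vertex $y$ of conductor $h$ has $\rho(y)=k-s$. So (\ref{walk}), with $R=n-s$, gives the asserted value of $r$, which is less than $h+n-s$.

Finally suppose that $c=0$. Then we are in type III, $s=1$, and $\delta(e)=0$ for ascending $e$. If $E$ is inert then $\pi$ is unramified and $k=0$. We have $\delta(e)=0$ if $j=0$. If $e$ descends to conductor $1$ then $\delta(e)>0$, because $\phi_2=(1-\kappa)\phi_0\ne\phi_0$. So the least $r$ is $n$. If $E$ is ramified then $k=1/2$, and $\delta(e)=0$ for level $e$. If $\delta(e)$ vanished for an edge descending to conductor $0$, all $q+1$ values on the edges from its target would be equal, and (\ref{hecke}) would give $|\lambda|=q+1$. So the least $r$ is $n-1$. If $E$ is split and $\delta(e)=0$ for a level edge, then (\ref{hecke}) gives $q|\phi_0|=|\phi_0|$ if $\pi=\St$, and $\lambda=q\zeta+\zeta^{-1}$ with $|\zeta|=1$ if $\pi$ is unramified. Both are impossible, as $\lambda$ is real and $|\lambda|<q+1$. So the least $r$ is $0$.
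\end{proof}

\begin{Prop}\label{principal}
Suppose that $m\ge1$ and $\pi_x(m)\ne0$. Then $J_m(r)>0$ if and only if both of the following hold.
\begin{enumerate}
\item $r+m\ge c$.
\item $r\le m-n^\circ+\lfloor k\rfloor$, in case $\pi$ is supercuspidal, or $E$ is split and $(\pi,\chi)$ is a twist of $(\St,1)$.
\end{enumerate}
\end{Prop}

\begin{proof}
As $c(\mu)\le m$ in \S\ref{twists}, neither $J_m(r)$ nor (a) is changed by passing to the minimal twist, and we do so. Condition (a) is necessary because $T(r+m)\subset K_x(m)$.

In type I we have $m\ge b+\epsilon$ and $\lfloor k\rfloor=\max\{b,c\}=h+b$, where $h=h(z)$. By Proposition \ref{type I}, $J_m(r)>0$ exactly when $r$ is within $m-b-\epsilon$ of $h$ or of $\max\{0,h-\epsilon\}$. This says that $c-m\le r\le m-n^\circ+\lfloor k\rfloor$. In type II, (a) implies that the last edge of an ascending path of length $m-n^\circ+1$ from $x$ has positive weight.

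In type III assume (a) and take $x=[\co_r]$. If $\pi$ is unramified then $\ell$ takes the values $\phi_{r+m}$ and $\phi_{r+m-1}$ on $\pi_x(m)$. They cannot both vanish, by (\ref{recursion}) and Lemma \ref{initial}. If $\pi=\St$ then $\ell$ takes the value $\phi_{r+m}$, which is nonzero unless $c=0$ and $\phi_1=0$. By (\ref{first step}) this happens exactly when $E$ is split and $\chi=1$. In that case $\ell(u_e)\ne0$ precisely for the level edges, and Proposition \ref{type III} shows that $J_m(r)>0$ if and only if $r\le m-1$.
\end{proof}

\section{Local calculations for a single newvector}\label{individual}

If $L(s,\pi)\ne1$ then $\pi$ is an unramified twist of a representation of type II or III, and $\beta(v_\gamma)$ has been computed for every $\gamma$ in \S\ref{ps} and \S\ref{iw}. If $L(s,\pi)=1$ then $n\ge2$ and $c(\omega)\le n-1$. In that case $v_\gamma$ is the function $\mathbf 1_{\co^\times}$ in the Kirillov model for a basis adapted to $\gamma$, where $\co^\times$ has volume one.

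\subsection{Endpoints of different conductors}

\begin{Prop}\label{unbalanced}
Suppose that $L(s,\pi)=1$. Let $\gamma=(x_0,\dots,x_n)$ satisfy $r=r(x_0)>r(x_n)$, and put $\gamma'=(x_1,\dots,x_n)$. Then
$$
\beta(v_\gamma)=\frac{q\,\sigma_r[\gamma]-\sigma_{r-1}[\gamma']}{q-1}.
$$
\end{Prop}

The case $r(x_0)<r(x_n)$ reduces to this one on twisting by $\omega$.

\begin{proof}
The first edge of $\gamma$ descends and $r(\gamma')=r-1$. In a basis adapted to $\gamma$ we have $R_{\gamma'}=\mat{\co}{\varpi^{-1}\co}{\varpi^n\co}{\co}$, and $\varpi^r\theta$ lies in $\varpi R_{\gamma'}$ but not in $\varpi M_2(\co)$. So every nonscalar $t=\mat ABCD\in T$ has $B\ne0$ and $\ord(C)>\ord(B)+n$. Write $v=v_\gamma$. If $D\ne0$ then
$$
t=D\begin{pmatrix}1&B/D\\0&1\end{pmatrix}\begin{pmatrix}\det(t)/D^2&0\\0&1\end{pmatrix}\begin{pmatrix}1&0\\C/D&1\end{pmatrix}.
$$

Suppose that $\ord(B/D)=-j-1$ with $j\ge1$, and let $H=\mat{1+\varpi^j\co}{0}{0}{1}$. As $\ord(C/D)\ge n-j$, the image of $v$ under the last two factors is fixed by $H$. On the other hand $\psi(-yB/D)\mathbf 1_{\co^\times}(y)$ has average zero under $H$. Hence $\langle tv,v\rangle=0$. This argument applies to any matrix with such entries, so by local constancy $\langle tv,v\rangle=0$ also when $D=0$.

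If $\ord(B/D)\ge-1$ then the last factor fixes $v$. So $\langle tv,v\rangle=0$ unless $\det(t)/D^2$ is a unit, that is, unless $t/D\in R_{\gamma'}^\times$. In that case
$$
\langle tv,v\rangle=\omega(D)\int_{\co^\times}\psi(yB/D)\ d^\times y .
$$
The integral is $1$ if $t/D\in R_\gamma^\times$, and $-1/(q-1)$ if not. Now integrate against $\chi$, using $T\cap R_\gamma^\times=\co_r^\times$ and $T\cap R_{\gamma'}^\times=\co_{r-1}^\times$.
\end{proof}

\begin{Cor}\label{universal}
Suppose that $E$ is split, or $n=0$, or $n<2k(\chi)$. There is a path $\gamma$ of length $n$ with $r(\gamma)=c$, depending only on $n$ and $\chi$, such that $\beta(v_\gamma)>0$ for every tempered $\pi$ of conductor exponent $n$ and central character $\omega$. If $c\ge1$ and $L(s,\pi)=1$ then $\beta(v_\gamma)=q^{1-c}/(q-1)$.
\end{Cor}

\begin{proof}
Start at $x_0=[\co_c]$ and descend for $\min\{n,c\}$ steps. If $n\le c$ this defines $\gamma$. When $L(s,\pi)\ne1$ the claim then follows from Lemmas \ref{admissible}(a), \ref{ps newvector} and \ref{initial}. When $L(s,\pi)=1$, Lemma \ref{admissible}(a) gives $[\gamma]=1$ and $[\gamma']=0$, and Proposition \ref{unbalanced} applies.

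Let $n>c$. If $c=0$ then $E$ is split, and we take a level path. Either $\pi$ is an unramified twist of $\St$ and Lemma \ref{initial} applies, or $v_\gamma=\mathbf 1_{\co^\times}$ and $\beta(v_\gamma)=\sigma_0$. If $c\ge1$ then $L(s,\pi)=1$. We continue the path so that $r(x_n)<c$ and $[\gamma']=0$. This suffices, as $[\gamma]=1$ by Lemma \ref{admissible}(a).

If $E$ is split, continue along the center, in a direction for which the character $\chi_i$ of Lemma \ref{admissible}(c) has $c(\chi_i)=c$. If $E$ is ramified and $a=2c$, then $n\le2c$. Cross the level edge and ascend, so that $r(x_n)=n-c-1<c$. Then $[\gamma']=0$ by Lemma \ref{admissible}(b) with $i=c$.

In the remaining cases $k(\chi)=c$ and $c<n\le2c-1$. So $c\ge2$, and every continuation has $r(x_n)<c$. If $c(\omega)<c$ then $[\gamma']=0$ by Lemma \ref{admissible}(a). Let $c(\omega)=c$, and let $\mat ABCD$ be the matrix of $\theta$ in the basis $\mathbf e_1,\varpi^c\mathbf e_2$ of $L_c$. The entry $B$ is a unit, because $x_{c-1}$ has conductor $1$. If $[\gamma']=1$ then
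$$
\chi(1+u\varpi^{c-1}\theta)\,\omega(1+u\varpi^{c-1}D)=1\qquad(u\in\co),
$$
which determines $D$ modulo $\varpi$. The $q$ choices of $x_{c+1}$ are obtained by replacing $\mathbf e_1$ by $\mathbf e_1+y\varpi^c\mathbf e_2$ with $y\in\co/\varpi\co$, and this replaces $D$ by $D-yB$. So all but at most one choice has $[\gamma']=0$.
\end{proof}

\subsection{Endpoints of equal conductor}

Here is an example of what happens when Proposition \ref{unbalanced} does not apply. Let $q$ be odd, $E$ inert and $\chi=1$. Let $\pi=\pi^\circ\otimes\mu$, where $\pi^\circ$ is unramified with trivial central character and $\mu$ is a ramified quadratic character. Thus $n=2$. The neighbors of $[\co_E]$ correspond to the $\F_q$-lines in $\co_E/\varpi\co_E=\F_{q^2}$, and we write $x(\tau)$ for the one given by $\F_q\tau$.

\begin{Prop}\label{supersingular}
Let $\tau\in\F_{q^2}\smallsetminus\F_q$ and $\gamma=(x(1),[\co_E],x(\tau))$. Then $\beta(v_\gamma)=a_\tau^2/(q^2-q)$, where $a_\tau$ is the trace of Frobenius of the elliptic curve $Y^2=X(X+\tau)(X+\tau^q)$ over $\F_q$. In particular, if $q\ge5$ is prime then $\beta(v_\gamma)=0$ exactly when this curve is supersingular.
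\end{Prop}

\begin{proof}
We use the vectors of \S\ref{iw} for $\pi^\circ$. The group $R_\gamma^\times$ acts on $\F_{q^2}$ diagonally in the basis $1,\tau$. Hence it acts on
$$
v=\sum_{u\in\F_q^\times}\mu(u)\,v_{x(u+\tau)}\in\pi^\circ
$$
through $\mu\circ\det$, and so $v$ is a multiple of $v_\gamma$. By (\ref{gram}), $\|v\|^2=\kappa(q-1)$. The character $\chi^\circ=\mu\circ\Nm$ has $c=1$, and $\ell(v_{x(u+\tau)})=\mu(\Nm(u+\tau))\phi_1$. Thus $\ell(v)=-a_\tau\phi_1$, and $|\phi_1|^2=\kappa/q$ by Lemma \ref{initial}.
\end{proof}

\section{Central derivatives}\label{derivatives}

From now on $F$ is a totally real field with adele ring $\A$, and $E$ is a CM extension of $F$. Let $\chi$ be a finite order character of $E^\times\backslash\A_E^\times$. Let $\Pi$ be a cuspidal automorphic representation of $\GL_2(\A)$, holomorphic of parallel weight two, with central character $\chi^{-1}|_{\A^\times}$. Its local components are tempered \cite{blasius}. We assume that the sign in the functional equation of $L(s,\Pi\times\Pi_\chi)$ is $-1$, and make no assumption on ramification.

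\subsection{Shimura curves}

By \cite{tunnell2,saito}, for each finite place $v$ there is a unique quaternion algebra $B_v\supset E_v$ such that $\Pi_v$ has a Jacquet-Langlands transfer $\pi_v$ to $B_v^\times$ with $\Hom_{E_v^\times}(\pi_v,\chi_v^{-1})\ne0$. The assumption on the sign means that the $B_v$ are the finite completions of a quaternion algebra $B\supset E$ which is split at exactly one real place. The definitions of $\beta$ and $J$ make sense for every $\pi_v$. Define $J_v^\circ$ by the formula (\ref{standard}) for $\Pi_v$ and $\chi_v$.

Let $V=\prod V_v$ be a compact open subgroup of $(B\otimes\A_f)^\times$. Let $X_V$ be the associated Shimura curve, compactified if necessary, and $\Vol(X_V)$ its hyperbolic area. A fixed point of $E^\times$ in the half plane and an element $g\in(B\otimes\A_f)^\times$ determine a CM point $Q=[g]$. Let $Q_\chi$ be the mean of $\chi(t)[tg]$ over $t\in E^\times\backslash\A_{E,f}^\times$. By Shimura's reciprocity law this is the Galois average of the introduction; see \cite[\S 5.2]{howard}. Map $Q_\chi$ to the Jacobian using the Hodge class, and let $Q_{\chi,\Pi}$ be its $\Pi$-isotypic component. Write $\hat h$ for the normalized N\'eron-Tate height, extended to a positive definite Hermitian form.

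\begin{Thm}[Yuan-Zhang-Zhang]\label{yzz}
There is a constant $\mathbf c>0$, depending only on $E/F$, such that for all $\Pi$, $\chi$, $V$ and $Q=[g]$ as above
$$
\Vol(X_V)\cdot\hat h(Q_{\chi,\Pi})=\mathbf c\cdot\frac{L'(1/2,\Pi\times\Pi_\chi)}{L(1,\Pi,\mathrm{ad})}\prod_{v\nmid\infty}\frac{J(g_v\pi_v^{V_v})}{J_v^\circ}.
$$
\end{Thm}

This is \cite[Theorem 1.2]{YZZ}, summed over the translates by $g$ of an orthonormal basis of the $V$-fixed vectors. The constant is given there explicitly, up to our change of Haar measures. Almost all factors of the product equal $1$.

\subsection{The explicit formula}

Where $B_v$ is split, identify it with $\End_{F_v}(E_v)$ compatibly with $E_v$. We do this so that a fixed maximal order of $B$ corresponds to $\End(\co_{E,v})$ for almost all $v$. At these places choose integers $r_v,m_v\ge0$, almost all zero, and put $x_v=[\co_{r_v}]$. Let $n_v$ be the conductor exponent of $\Pi_v$.

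Where $B_v$ is a division algebra, let $V_v$ be any compact open subgroup which fixes the line of $\pi_v$ on which $E_v^\times$ acts through $\chi_v^{-1}$. At these places put $I_v=\Vol(E_v^\times/F_v^\times)$.

\begin{Thm}\label{main}
The formula
$$
\Vol(X_V)\cdot H=\mathbf c\cdot\frac{L'(1/2,\Pi\times\Pi_\chi)}{L(1,\Pi,\mathrm{ad})}\prod_{v\nmid\infty}\frac{I_v}{J_v^\circ}
$$
holds for each of the following choices at the places where $B_v$ is split.
\begin{enumerate}
\item $V_v=K_{x_v}(m_v)$ and $I_v=J_{m_v}(r_v)$. Here $H=\hat h(Q_{\chi,\Pi})$ for $Q=[1]$.
\item $V_v=K_1(\gamma_v)$ for a path $\gamma_v$ of length $n_v$ with an endpoint at $x_v$, and $I_v=\Delta_{n_v}(r_v)/d_{\pi_v}$. Here $H$ is the mean of $\hat h(Q_{\chi,\Pi})$ over the points $Q=[g]$ with $g\in\prod K_{x_v}$.
\end{enumerate}
When $\pi_v^{V_v}\neq 0$, these $I_v$ are given by Propositions \ref{type I}, \ref{type II} and \ref{type III}, applied to the minimal twist of $(\pi_v,\chi_v)$.

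In case (b), if every $r_v$ has the value in Theorem \ref{least}, then one of the points $Q$ satisfies
$$
L'(1/2,\Pi\times\Pi_\chi)=0\iff Q_{\chi,\Pi}=0 .
$$
If some $r_v$ is smaller than that value, then all of the $Q_{\chi,\Pi}$ vanish.
\end{Thm}

\begin{proof}
If $B_v$ is a division algebra then $E_v^\times/F_v^\times$ is compact, and $\beta$ is $I_v$ times the squared length of the projection to the $\chi_v^{-1}$-eigenline. So $J(\pi_v^{V_v})=I_v$. Case (a) is now Theorem \ref{yzz}. In case (b) the factor at a split $B_v$ is $\beta(v_{g_v\gamma_v})/J_v^\circ$, and we average it using Lemma \ref{mean}. The passage to the minimal twist was justified in \S\ref{twists}. If $\Delta_{n_v}(r_v)>0$ then some $g_v$ makes the local factor positive, and if $\Delta_{n_v}(r_v)=0$ then every $g_v$ makes it zero. The last two assertions follow from Theorem \ref{least} and the positivity of $\hat h$.
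\end{proof}

\begin{Rem}
Let $F=\Q$ and $X_V=X_1(N)$. The Rankin-Selberg formula for $(f,f)=\int_{X_1(N)}|f|^2dx\,dy$ eliminates the adjoint $L$-value, and comparison with \cite[Theorem 1.1]{CST} fixes the constant. Theorem \ref{yzz} then reads
$$
\frac{8\pi^2h_E^2\,(f,f)}{u_E^2\sqrt{D}}\ \hat h_E(Q_{\chi,f})=L'(1,\chi,f)\prod_p\frac{(1-p^{-1})\sum_{j\ge0}|b_{p^j}|^2p^{-2j}}{(1-\eta_pp^{-1})^2L_p(1,\chi,f)}\cdot\beta(v_{g_p\gamma_p}).
$$
Here $-D$, $h_E$ and $2u_E$ are the discriminant, class number and number of units of $E$, and $\hat h_E$ is the height relative to $E$.
\end{Rem}

\subsection{Modular curves}

Let $F=\Q$ and assume (\ref{sign}). Then the sign is $-1$ and $B=\End_\Q(E)$. Every CM point in the sense of the introduction has the form $[g]$. At $p$, the lattice of its elliptic curve defines a vertex of the tree whose conductor is $\ord_p(C)$. On $X_1(N)$ this vertex is an endpoint of $g_p\gamma_p$, and the points averaged in Theorem \ref{main}(b) are the $\Gamma_1(N)$-structures on $\C/(\Z+C\co_E)$, where $C=\prod p^{r_p}$.

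\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
Theorem \ref{A} is the last part of Theorem \ref{main}. For a point of conductor $C$ on $X(M)$, the factor at $p$ in Theorem \ref{yzz} is $J_m(r)/J_p^\circ$ with $m=\ord_p(M)$ and $r=\ord_p(C)$. For $p\mid M$, Proposition \ref{principal} says when it is positive. For $p\nmid M$ we have $r=0$, and $J_0(0)=|\phi_0|^2$ is positive exactly when $\chi_p$ is unramified. This proves Theorem \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For (a), choose $g$ so that each $g_p\gamma_p$ is the path of Corollary \ref{universal}. All local periods are then positive, for every $f$. This gives (\ref{sign}), and Theorem \ref{yzz} gives (\ref{equivalence}).

For (b), let $g_1$ be the newform of level $11$, and let $g_2$ be the newform attached to
$$
y^2+xy+y=x^3-x^2-2x .
$$
This curve has discriminant $3^3\cdot11$, Kodaira type III at $3$, and conductor $99$. Inertia at $3$ acts on its Tate module through a cyclic group of order $4$. As $4\nmid3-1$, the component of $g_2$ at $3$ is supercuspidal, and it is minimal with conductor exponent $2$. The prime $11$ splits in $E$, and the inert prime $3$ divides each level to an even power. So each $g_i$ satisfies (\ref{sign}) for every ring class character of $5$-power conductor.

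A theorem of Cornut and Vatsal \cite[Theorem 1.5]{CV} applies to a weight two newform with trivial character and sign $-1$ over $E$, provided that its level, the discriminant of $E$ and an auxiliary prime (here $5$) are pairwise coprime. For each $i$ and all large $j$, it gives a character $\xi$ of the anticyclotomic $\Z_5$-extension of $E$, of conductor $5^j$, with $L'(1,\xi,g_i)\ne0$. The characters of this extension of conductor $5^j$ are all conjugate under $\mathrm{Aut}(\C)$. Since $g_i$ has rational coefficients, the nonvanishing of $Q_{\xi,g_i}$ is preserved by such conjugation. By Theorem \ref{yzz} so is that of $L'(1,\xi,g_i)$. Hence one $\xi$ serves for both $g_1$ and $g_2$.

Let $\mu$ be the quadratic character of conductor $3$. Let $f_i$ be the newform attached to $g_i\otimes\mu$, and put $\chi=\xi\cdot(\mu\circ\Nm)$. Both $f_i$ have level $99$ and trivial character, both satisfy (\ref{sign}), and $k(\chi_3)=1$. Moreover $L'(1,\chi,f_i)=L'(1,\xi,g_i)\ne0$. At $3$ the minimal twist of $(f_i,\chi)$ is $(g_i,\xi)$, and $\xi_3$ is unramified.

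Let $Q\in X_1(99)$ be a CM point of conductor $C$. For $f_1$ we have $n_3=2$ and $k_3=0$, so Theorem \ref{A}(b) gives $Q_{\chi,f_1}=0$ unless $\ord_3(C)\ge2$. For $f_2$ the point $z$ of Proposition \ref{type I} is the center, so $\Delta_2(r)=0$ unless $r=1$. By Lemma \ref{mean} and Theorem \ref{yzz}, $Q_{\chi,f_2}=0$ unless $\ord_3(C)=1$.
\end{proof}

\end{document}
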